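\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\Oh}{{\mathcal O}}
\newcommand{\Nh}{{\mathcal N}}
\newcommand{\ea}{{\mathfrak a}}
\newcommand{\eb}{{\mathfrak b}}
\newcommand{\ec}{{\mathfrak c}}
\newcommand{\mm}{{\mathfrak m}}
\newcommand{\rat}{\mathrm{rat}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\spec}{\mathrm{spec}\,}
\newcommand{\KDiv}{\mathrm{KDiv}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ker}{\mathrm{Ker}\,}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Dil}{\mathrm{Dil}}
\newcommand{\ob}{\mathrm{ob}}
\newcommand{\gfrac}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
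\newenvironment{rem}{\noindent {\bf Remark}}{}
\newenvironment{rems}{\noindent {\bf Remarks}}{}
\newenvironment{proof}{\noindent {\bf Proof}}{\mbox{}\hspace*{\fill}$\Box$\medskip}

\begin{document}
\title{Rational Witt vectors and deformations of K-flat divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}
In a family of stable pairs the varieties form a flat family, but the boundary divisors usually do not. The substitute for flatness was found by Koll\'ar \cite{K1}, see also \cite[Chapter 7]{K2}. For $X \to S$ flat and projective of relative dimension $n$, a family of divisors on $X$ is K-flat if its push-forward under every finite morphism $X \to \PP^n_S$ is a relative Cartier divisor. Such families are parametrized by a scheme $\KDiv (X/S)$, and this is what gives the moduli space of stable pairs its scheme structure. Since the definition involves all projections, that structure is hard to see. Koll\'ar computed the first order deformations of plane curves and of seminormal curves. He left open the problems of describing the tangent space of $\KDiv$ and of finding an obstruction theory \cite[(13)]{K1}. He also asked for the best bound on the torsion in the central fibre of a K-flat deformation of a curve, and whether a reduced projective scheme has a universal K-flat deformation \cite[Questions 15 and 16]{K1}.

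We solve these problems in characteristic zero. To a Mumford divisor $D$ on $X$ we attach two finite dimensional vector spaces $T^0$ and $T^1$, defined by differential forms with poles along $D$. The first is the tangent space of $\KDiv$. The second carries a complete obstruction theory, also when $X$ is deformed along with $D$ (Theorems \ref{t3.3} and \ref{t3.5}). The dimension is arbitrary and $D$ need not be reduced. For smooth $X$ one recovers $H^0$ and $H^1$ of the normal bundle. On a reduced surface the difference consists of two de Rham cohomology groups at each singular point of $X$ on $D$ (Theorem \ref{t4.1}). In Example \ref{t4.2} we find the equations of $\KDiv$ for a quadric degenerating to a cone. For the torsion there is no bound in terms of the curve alone. Over the rings $k[t]/(t^m)$ the best bound is the length of the cokernel of $\Omega^1 \to \omega$, which for a plane curve is the Tjurina number (Theorem \ref{t5.2}). Finally, the K-flat deformations of a normal scheme are flat, and a reduced scheme which is not normal has no versal K-flat deformation (Theorem \ref{t5.3}).

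The Witt vector language comes from Deninger's paper \cite{D}. In Theorem 5.1 there, finite correspondences from a normal Noetherian affine scheme to the affine line are identified with rational Witt vectors. The identification is made over the quotient field and then brought down to the base by a Fatou property. A similar descent question arises over the non-reduced base $A [u_1 , \ldots , u_{n-1}]$, where $A$ is an Artin ring. Here the descent can fail, and K-flatness says that it does not. The ghost components of the Witt vector turn this into a linear condition. This alone gives an obstruction space of infinite dimension. However, the Witt vector which measures the failure is {\it rational}, with a denominator that depends only on the closed fibre (Proposition \ref{t1.2}). This denominator corresponds to the ideal which cuts the obstruction space down to finite dimension.

Characteristic polynomials are already used in \cite{K1}. The idea to encode a family of cycles by traces and by a fundamental class in local cohomology is due to Barlet \cite{Ba}, El Zein \cite{E} and Ang\'eniol \cite{An}. Theorem \ref{t2.1} is modelled on their work, and Ang\'eniol used such classes to study the tangent spaces of his Chow scheme. The variation of the fundamental class goes back to Bloch's semi-regularity map \cite{Bl}. Residue conditions for tangents to cycles on smooth varieties appear in \cite{GG}.

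In positive characteristic we only determine the tangent space for surfaces (Proposition \ref{t4.3}). An obstruction theory in that case remains to be found.

\section{Background on K-flat families and rational Witt vectors} \label{sec:1}

Let $k$ be an algebraically closed field. It has characteristic zero except in Proposition \ref{t4.3}. By an Artin ring we mean a local Artinian $k$-algebra $(A , \mm)$ with residue field $k$. A surjection $A' \to A$ is a small extension if its kernel $J$ is killed by the maximal ideal of $A'$. We write $\PP = \PP^N_k$, fix $n \ge 2$ and set $c = N - n + 1$.

A {\it family} over $A$ is a closed subscheme $Y \subset \PP_A$ of pure dimension $n-1$ without embedded points, which at its generic points is flat over $A$ and defined by $c$ equations. Base change of a family means the usual base change followed by the removal of embedded points. Let $\pi : Y \to \PP^n_A$ be finite. At each generic point of $\pi (Y)$ the module $\pi_* \Oh_Y$ is presented by a square matrix. The closure of the divisor defined by the determinants is denoted by $\pi_* Y$. The family is {\it K-flat} if all $\pi_* Y$ are relative Cartier divisors.

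Let $X_A \subset \PP_A$ be flat over $A$ with closed fibre $X$ of pure dimension $n$ and satisfying $S_2$. A {\it relative Mumford divisor} is a family $D_A \subset X_A$ such that at each generic point of $D_A$ the scheme $X$ is smooth and $D_A$ is a relative Cartier divisor. It is called K-flat if the above condition holds for all finite morphisms $X_A \to \PP^n_A$. We use the following results of Koll\'ar. K-flat divisors of given degree on a flat projective $S$-scheme with $S_2$ fibres of pure dimension $n$ are represented by an $S$-scheme of finite type \cite[Theorem 4]{K1}. A divisor which is flat over the base is K-flat, and a K-flat divisor is relative Cartier at all points where $X$ is smooth \cite[(5)]{K1}.

For a ring $R$ let $W (R) = 1 + T R[[T]]$. The quotients of polynomials with constant term $1$ form the subring $W_{\rat} (R)$ of rational Witt vectors. The ghost components of $f \in W (R)$ are the coefficients of $-T f' / f$.

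Given a finite $\pi : Y \to \PP^n_A$, choose coordinates $x_0 , \ldots , x_n$ with $(0 : \ldots : 0 : 1) \notin \pi (Y)$. The charts $x_0 \neq 0$ obtained in this way cover $\PP^n$. Let $\spec B$ be the inverse image of such a chart and set $u_i = x_i / x_0$ and $v = x_n / x_0$. Then $B$ is finite over $R = A [u_1 , \ldots , u_{n-1}]$. Let $L \supset R$ be the localization of $R$ at $\mm R$. The algebra $B_L = B \otimes_R L$ is the product of the local rings of $Y$ at its generic points. It is flat over $A$, and hence free over $L$, of rank $r$ say. We set
\[
G_v (\tau) = \det (\tau - v \,|\, B_L) \in L [\tau] \quad \text{and} \quad \chi (v) = \det (1 - vT \,|\, B_L) \in W_{\rat} (L) \; .
\]
On the chart $\spec R [\tau]$ the subscheme $\pi_* Y$ is defined by the ideal $R [\tau] \cap G_v L [\tau]$. A bar denotes reduction modulo $\mm$. The following is a version of \cite[Theorem 5.1]{D} for the non-reduced base $R$.

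\begin{prop} \label{t1.1}
The following conditions are equivalent:\\
a) $\pi_* Y$ is a relative Cartier divisor on the chart.\\
b) $\chi (v) \in W_{\rat} (R)$.\\
c) $\chi (v) \in W (R)$, i.e. $G_v \in R [\tau]$.\\
d) $\tr (v^j) \in R$ for all $j \ge 1$, where $\tr$ is the trace of $B_L$ over $L$.
\end{prop}

\begin{proof}
Since $\chi (v)$ is a polynomial, b) and c) are equivalent. Its ghost components are the $\tr (v^j)$, and $R$ contains $\mathbb Q$. Hence c) and d) are equivalent. If c) holds, then $R [\tau] \cap G_v L [\tau] = G_v R [\tau]$ by division with remainder, which gives a).

Assume a). The polynomial $\bar G_v$ has coefficients in $\bar R$ because $\bar R$ is normal and $v$ is integral. The closed fibre of $\pi_* Y$ is a Cartier divisor which is finite over $\spec \bar R$ and generically given by $\bar G_v$. So it is the divisor of $\bar G_v$. By Nakayama's lemma, $1 , \tau , \ldots , \tau^{r-1}$ generate the coordinate ring of $\pi_* Y$ over $R$. Thus its ideal contains a monic polynomial of degree $r$. This polynomial is divisible by $G_v$ in $L [\tau]$ and therefore equal to $G_v$.
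\end{proof}

Now let $A' \to A$ be a small extension with kernel $J$, and let $R' , L' , B' , v$ be as above for a family over $A'$.

\begin{prop} \label{t1.2}
Assume that $\chi (v)$ modulo $J$ lies in $W_{\rat} (R)$. Let $\tilde G \in R' [\tau]$ be a monic polynomial of degree $r$ congruent to $G_v$ modulo $J$, and set $\tilde \chi = T^r \tilde G (1/T)$. Then
\[
\chi (v) = \tilde \chi \cdot \Big( 1 + \frac{\psi}{\bar \chi (v)} \Big) \quad \text{with} \; \psi \in J \otimes \bar L [T] \; , \; \deg \psi \le r \; .
\]
Moreover $\tilde G (v) \in J B'_{L'}$.
\end{prop}

\begin{proof}
Take $\psi = \chi (v) - \tilde \chi$. Since $J$ is killed by the maximal ideal, we have $\psi / \tilde \chi = \psi / \bar \chi (v)$. The last assertion follows from $G_v (v) = 0$.
\end{proof}

\begin{rem}
The failure of the Cartier property over $A'$ is thus measured by the rational Witt vector $1 + \psi / \bar \chi$. Its ghost components are the coefficients of $-T (\psi / \bar \chi)'$. The denominator of this function divides $\bar \chi \cdot \bar \chi_{\red}$, where $\bar \chi_{\red}$ is the product of the distinct prime factors of $\bar \chi$. So they satisfy a linear recursion which is independent of $A'$ and of the family. The ideal $\ea$ in section \ref{sec:3} is the geometric form of this denominator.
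\end{rem}

\section{Ghost components and the fundamental class} \label{sec:2}

For $q , j \ge 0$ let
\[
K^{q,j} = \bigoplus_{\mathrm{codim}\, x = q} H^q_x (\Omega^j_{\PP}) \; .
\]
We use the same notation for the corresponding sheaf. With the Cousin differential $\partial$, the complex $K^{\bullet , j}$ is an injective resolution of $\Omega^j_{\PP}$, see \cite[Chapter IV]{H1}. We write $\partial_x$ for the component of $\partial$ at a point $x$. The map $\partial$ commutes with the exterior derivative $d$ and with multiplication by regular forms. Since $\PP_A$ and $\PP$ have the same points, the Cousin complex of $\Omega^j_{\PP_A / A}$ is $K^{\bullet , j} \otimes A$.

Let $Y$ be a family over $A$, defined at a generic point $\eta$ by $f_1 , \ldots , f_c$. Its fundamental class is the sum of generalized fractions
\[
[Y] = \sum_{\eta} \gfrac{df_1 \wedge \ldots \wedge df_c}{f_1 , \ldots , f_c} \in K^{c,c} \otimes A \; .
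\]
By the transformation law for such fractions it does not depend on the $f_i$. It commutes with base change. We have $d [Y] = 0$ and $I_Y [Y] = 0$, and hence $dg \wedge [Y] = 0$ for all $g \in I_Y$.

Let $\omega_{Y/A} = {\mathcal E}xt^c (\Oh_Y , \Omega^N_{\PP_A / A})$. The terms $K^{q,N}$ with $q < c$ do not contribute to this sheaf. So it consists of the local sections of $K^{c,N} \otimes A$ which are killed by $I_Y$ and by $\partial$. It follows that
\begin{equation} \label{eq:1}
\partial [Y] = 0 \quad \Longleftrightarrow \quad \alpha \wedge [Y] \in \omega_{Y/A} \; \text{for all local sections $\alpha$ of} \; \Omega^{n-1}_{Y/A} \; .
\end{equation}
We need one fact from duality theory, valid in any characteristic and dimension. Let $\spec B \subset Y$ be open with $B$ finite over $R = A [u_1 , \ldots , u_{n-1}]$, and write $du = du_1 \wedge \ldots \wedge du_{n-1}$. There is a $B$-linear isomorphism
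\begin{equation} \label{eq:2}
\Gamma (\spec B , \omega_{Y/A}) \cong \Hom_R (B , R) \; ,
\end{equation}
and after tensoring with $L$ it carries $du \wedge [Y]$ to $\pm \tr$. The isomorphism is duality for a finite morphism. The statement about the trace is Tate's formula for finite flat complete intersections, see \cite[Appendix]{MR}, \cite[III.9, (R6)]{H1} and \cite[Appendix A]{Co}. Consequently
\begin{equation} \label{eq:3}
du \wedge [Y] \in \Gamma (\spec B , \omega_{Y/A}) \quad \Longleftrightarrow \quad \tr (B) \subset R \; .
\end{equation}

\begin{theorem} \label{t2.1}
A family $Y$ over $A$ is K-flat if and only if $\partial [Y] = 0$. The same holds for a relative Mumford divisor $Y \subset X_A$.
\end{theorem}

\begin{proof}
Assume that $\partial [Y] = 0$ and let $\pi : Y \to \PP^n_A$ be finite. On each chart as in section \ref{sec:1} we have $\tr (B) \subset R$ by \eqref{eq:1} and \eqref{eq:3}. Thus all ghost components of $\chi (v)$ lie in $R$, and $\pi_* Y$ is Cartier by Proposition \ref{t1.1}.

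Conversely let $Y$ be K-flat and let $y \in Y$ be a closed point. Choose a general linear form $\ell_0$ on $\PP$, so that $\ell_0 (y) \neq 0$. General linear forms $\ell_1 , \ldots , \ell_{n-1}$ have no common zero with $\ell_0$ on $Y$. Then the coordinate ring $B$ of $Y \cap \{ \ell_0 \neq 0 \}$ is finite over $R = A [u]$, where $u_i = \ell_i / \ell_0$. For a general linear form $\ell$ the map $(\ell_0 : \ldots : \ell_{n-1} : \ell)$ is finite on $Y$, and also on $X_A$ in the case of a divisor. By Proposition \ref{t1.1} we get $\tr ((\ell / \ell_0)^j) \in R$ for all $j$. In characteristic zero the $j$-th powers of general linear forms span all forms of degree $j$. Hence $\tr (B) \subset R$, and $du \wedge [Y] \in \omega_{Y/A}$ by \eqref{eq:3}. As $\ell_1 , \ldots , \ell_{n-1}$ vary, the forms $du$ generate $\Omega^{n-1}_{Y/A}$ near $y$. Now use \eqref{eq:1}.
\end{proof}

Over $A = k$ every family is K-flat, so that $\partial [Y] = 0$ always holds. It follows that constant families are K-flat.

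Let $Y$ be a family of curves whose closed fibre is generically reduced. For a closed point $x$, the total ring of fractions of $\hat \Oh_{Y,x}$ is a product of rings $A ((t))$, one for each branch. Let $\Res_x$ be the sum of the residues on the branches.

\begin{cor} \label{t2.2}
The family $Y$ is K-flat if and only if $\Res_x (g \, dh) = 0$ for all closed points $x$ and all $g , h \in \Oh_{Y,x}$.
\end{cor}

\begin{proof}
Let $B$ be finite over $A [u]$ as in the previous proof. Since $\tr$ is $A [u]$-linear, we have $\tr (B) \subset A [u]$ if and only if $\tr (g) \, du$ has residue zero at every $a \in k$, for all $g \in B$. This residue is the sum of the $\Res_x (g \, du)$ over the points $x$ above $a$. As $B$ is dense in $\prod_x \hat \Oh_{Y,x}$, the condition means that each summand vanishes for all $g$. The forms $du$ generate $\Omega^1_{Y/A}$, and we conclude by \eqref{eq:1} and \eqref{eq:3}.
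\end{proof}

\section{$\KDiv$ has a finite dimensional obstruction theory} \label{sec:3}

Let $X \subset \PP$ be of pure dimension $n$ and $S_2$, and let $D \subset X$ be a Mumford divisor. The letter $\eta$ runs over the generic points of $D$. Let $t_{\eta}$ be a uniformizer of $\Oh_{X , \eta}$ and $m_{\eta}$ the multiplicity of $D$ at $\eta$. We set
\[
\Nh = \Oh_X (D) / \Oh_X \quad \text{and} \quad E = \bigoplus_{\eta} \Nh_{\eta} = \bigoplus_{\eta} t_{\eta}^{-m_{\eta}} \Oh_{X , \eta} / \Oh_{X , \eta} \; .
\]
Let $C^{i,j} \subset K^{c-1+i , \, c-1+j}$ consist of the elements killed by $I_X$ and by $dI_X \wedge$. Equivalently,
\[
C^{i,j} = \Hom (\Omega^{n-j}_X , K^{c-1+i , N}) \; .
\]
It is a sum over the points of codimension $i$ in $X$. The spaces $C^{i,j}$ form a double complex under $\partial$ and $d$. At a point $x$ where $X$ is smooth, with equations $f_1 , \ldots , f_{c-1}$, the Gysin map
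\begin{equation} \label{eq:4}
\gfrac{\alpha}{t_1 , \ldots , t_i} \longmapsto \gfrac{\alpha \wedge df_1 \wedge \ldots \wedge df_{c-1}}{t_1 , \ldots , t_i , f_1 , \ldots , f_{c-1}}
\end{equation}
identifies $H^i_x (\Omega^j_X)$ with the component $C^{i,j}_x$, compatibly with $d$. In particular $E \subset C^{1,0}$, and $[D] = \sum m_{\eta} \, dt_{\eta} / t_{\eta}$ in $C^{1,1}$. For an ideal $\eb \subset \Oh_X$ let $C^{i,j} [\eb]$ be the part killed by $\eb$.

Let $\ec \subset \Oh_X$ be generated by the local equations of the divisors $\pi^* \pi_* D$, where $\pi : X \to \PP^n$ runs over the finite linear projections. This is the ideal of Chow equations of \cite{K1}, restricted to $X$. We define
\[
\ea = \ec \cdot I_{D_{\red}} \; .
\]

\begin{lemma} \label{t3.1}
The zero set of $\ea$ is $D$, and $\ea_{\eta} = (t_{\eta}^{m_{\eta} + 1})$.
\end{lemma}

\begin{proof}
We have $\ec_{\eta} \subset (t_{\eta}^{m_{\eta}})$ by the Cayley--Hamilton theorem. For a closed point $y \in X$ the cone over $D$ with vertex $y$ has dimension at most $n$. So it misses the centre of a general projection $\pi$. If $y \notin D$ we get $\pi (y) \notin \pi (D)$. If $y$ is a general point of a component of $D$, the centre also misses the tangent space of $X$ at $y$. Hence a general $\pi$ is \'etale at all $\eta$ and maps $D_{\red}$ birationally onto its image. Then $\pi^* \pi_* D$ has multiplicity $m_{\eta}$ at $\eta$.
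\end{proof}

\begin{defn} \label{t3.2}
Let $Z$ be the space of all $\theta = (\theta_x) \in C^{2,1}$ with the following properties:\\
a) $\partial \theta = 0$ and $d \theta = 0$.\\
b) $\ea \theta = 0$.\\
c) $\theta_x \in \partial_x d E$ whenever $X$ is smooth at $x$.\\
We define $T^0$ and $T^1$ to be the kernel and the cokernel of $\partial d : E \to Z$.
\end{defn}

The map $\partial d$ does take values in $Z$, because $dE$ is killed by $\ea$ according to Lemma \ref{t3.1}. Since $X$ is Cohen--Macaulay in codimension two, $T^0$ has the following meaning. A polar part $\xi \in E$ lies in $T^0$ if and only if for every local $(n-1)$-form $\alpha$ on $X$ the polar part $\alpha \wedge d \xi$ comes, near each point of codimension two, from a rational section of $\omega_X$.

\begin{theorem} \label{t3.3}
Let $A' \to A$ be a small extension with kernel $J$. Let $X_{A'} \subset \PP_{A'}$ be a flat deformation of $X$ and let $D_A \subset X_A$ be a K-flat deformation of $D$. Then there is a class $\ob (D_A , X_{A'}) \in J \otimes T^1$, functorial in the small extension, which vanishes if and only if $D_A$ lifts to a K-flat divisor on $X_{A'}$. In this case the K-flat lifts form a torsor under $J \otimes T^0$. In particular $T^0$ is the tangent space of $\KDiv (X/k)$ at $D$.
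\end{theorem}

\begin{proof}
A relative Mumford divisor is the closure of its germs at the points $\eta$, and these germs can be prescribed freely. Hence $D_A$ has a lift $D'$ as a Mumford divisor. If $f$ is an equation of $D'$ at $\eta$, the other lifts $D'_{\xi}$ have the equations $f \cdot (1 + \xi)$ for a unique $\xi \in J \otimes E$. The map \eqref{eq:4} is also defined over $A'$. It is compatible with base change and sends $df / f$ to $[D']$. Therefore
\begin{equation} \label{eq:5}
[D'_{\xi}] = [D'] + d \xi \; .
\end{equation}
By Theorem \ref{t2.1} the element $\theta = \partial [D']$ vanishes modulo $J$. So it lies in $K^{c+1 , c} \otimes J$. We claim that $\theta \in Z \otimes J$.

A local section of $I_X$ lifts to a section $g$ of $I_{X_{A'}}$ by flatness. Both $g$ and $dg$ kill $[D']$ and hence $\theta$. Thus $\theta \in C^{2,1} \otimes J$. Property a) follows from $\partial^2 = 0$ and $d [D'] = 0$.

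For b) let $\pi$ be a finite linear projection of $X$. It is also finite on $X_{A'}$. Since $D_A$ is K-flat, Proposition \ref{t1.2} applies on every chart. It gives a lift $\tilde G$ of the equation $G$ of $\pi_* D$ such that $\pi^* \tilde G$ restricts to an element of $J \Oh_{D' , \eta}$ for all $\eta$. Hence $\pi^* \tilde G \cdot [D']$ is a sum of terms $\varepsilon g \, dt_{\eta} / t_{\eta}$ with $\varepsilon \in J$ and $g \in \Oh_{X , \eta}$. These have simple poles. So if $\tilde h$ lifts a local section $h$ of $I_{D_{\red}}$, then $\tilde h \, \pi^* \tilde G \cdot [D'] = 0$. Applying $\partial$ we find $h \, \pi^* G \cdot \theta = 0$, which is b).

For c) let $X$ be smooth at the point $x$ of codimension two. Then $D_A$ is Cartier at $x$ and has a Cartier lift $D''$ near $x$. The fraction $[D'']$ is defined by elements of the local ring at $x$, so that $\partial_x [D''] = 0$. Near $x$ we have $D' = D''_{\xi}$ for some $\xi$, and \eqref{eq:5} gives $\theta_x = \partial_x d \xi$. This proves the claim.

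Let $\ob (D_A , X_{A'})$ be the class of $\theta$. By \eqref{eq:5} it is independent of $D'$, and it is functorial because fundamental classes commute with base change. By Theorem \ref{t2.1} the lift $D'_{\xi}$ is K-flat if and only if $\theta + \partial d \xi = 0$. All assertions follow.
\end{proof}

To bound $T^1$ we need to know the closed polar parts.

\begin{lemma} \label{t3.4}
An element $\gamma \in C^{1,1} [\ea]$ satisfies $d \gamma = 0$ if and only if $\gamma = d \xi + \sum \lambda_{\eta} \, dt_{\eta} / t_{\eta}$ with $\xi \in E$ and $\lambda_{\eta} \in k$. Here $\xi$ and the $\lambda_{\eta}$ are unique. Moreover $\partial (dt_{\eta} / t_{\eta}) = 0$.
\end{lemma}

\begin{proof}
By Lemma \ref{t3.1} we may work at one point $\eta$. Write $\hat \Oh_{X , \eta} = \kappa [[t]]$ with $k \subset \kappa$, and $m = m_{\eta}$. Then
\[
\gamma = \sum^{m+1}_{i=1} t^{-i} (a_i \, dt + \beta_i) \quad \text{with} \; a_i \in \kappa \; , \; \beta_i \in \Omega^1_{\kappa / k} \; .
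\]
Comparing the terms with $dt$ in $d \gamma = 0$ gives $da_1 = 0$, $\beta_{m+1} = 0$ and $i \beta_i = - da_{i+1}$ for $1 \le i \le m$. Hence $a_1 \in k$ and $\gamma = a_1 \, dt / t + d \xi$ for $\xi = - \sum^m_{i=1} a_{i+1} t^{-i} / i$. The converse and the uniqueness are clear. Finally $dt / t$ is the fundamental class of the closure of $\eta$, which is killed by $\partial$.
\end{proof}

\begin{theorem} \label{t3.5}
The spaces $T^0$ and $T^1$ are finite dimensional. If $D$ has $\rho$ irreducible components, there is an exact sequence
\[
0 \longrightarrow T^0 \oplus k^{\rho} \longrightarrow H^{n-1} (X , \Omega^{n-1}_X / \ea \Omega^{n-1}_X)^* \xrightarrow{\; d \;} H^{n-1} (X , \Omega^{n-2}_X / \ea^2 \Omega^{n-2}_X)^*
\]
and we have
\[
\dim T^1 \le h^{n-2} (X , \Omega^{n-1}_X / \ea \Omega^{n-1}_X) + h^{n-1} (X , \Omega^{n-2}_X / \ea^2 \Omega^{n-2}_X) \; .
\]
\end{theorem}

\begin{proof}
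For $\eb = \ea$ or $\ea^2$ the complex $C^{\bullet , j} [\eb]$ is a shift of $\Hom (\Omega^{n-j}_X / \eb \Omega^{n-j}_X , K^{\bullet , N})$. Since $K^{\bullet , N}$ is an injective resolution of $\omega_{\PP}$, Serre duality gives
\begin{equation} \label{eq:6}
H^i (C^{\bullet , j} [\eb]) = H^{n-i} (X , \Omega^{n-j}_X / \eb \Omega^{n-j}_X)^* \; .
\end{equation}
We have $C^{0,j} [\eb] = 0$, so that $H^1$ is the kernel of $\partial$ on $C^{1,j} [\eb]$. By the Leibniz rule $d$ maps $C^{i,1} [\ea]$ to $C^{i,2} [\ea^2]$. The exact sequence now follows from Lemma \ref{t3.4}.

Let $Z_0$ be the kernel of the natural map $Z \to H^2 (C^{\bullet , 1} [\ea])$. It contains $\partial d E$. Let $\Gamma$ be the space of $\gamma \in C^{1,1} [\ea]$ with $\partial \gamma \in Z$, so that $\partial \Gamma = Z_0$. For $\gamma \in \Gamma$ we have $\partial d \gamma = d \partial \gamma = 0$. Hence $d$ maps $\Gamma$ to $H^1 (C^{\bullet , 2} [\ea^2])$. If $d \gamma = 0$ then $\partial \gamma \in \partial d E$ by Lemma \ref{t3.4}. Thus $Z_0 / \partial d E$ is a subquotient of $H^1 (C^{\bullet , 2} [\ea^2])$, while $Z / Z_0$ is a subspace of $H^2 (C^{\bullet , 1} [\ea])$. The bound follows from \eqref{eq:6}.
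\end{proof}

\begin{cor} \label{t3.6}
Let $S$ be of finite type over $k$ and let ${\mathcal X} \subset \PP_S$ be flat over $S$ with $S_2$ fibres of pure dimension $n$. Let $X$ be the fibre over $s \in S (k)$. Then the complete local ring of $\KDiv ({\mathcal X} / S)$ at $D$ has the form
\[
\hat \Oh_{S,s} [[ t_1 , \ldots , t_a ]] / (g_1 , \ldots , g_b) \quad \text{with} \; a = \dim T^0 \; \text{and} \; b \le \dim T^1 \; .
\]
In particular $\KDiv ({\mathcal X} / S)$ is smooth over $S$ at $D$ if $T^1 = 0$.
\end{cor}

\begin{proof}
This holds for every pro-representable functor with a complete obstruction theory. Write the ring as $\Lambda / I$ with $\Lambda = \hat \Oh_{S,s} [[ t_1 , \ldots , t_a ]]$, and let $\mathfrak n$ be the maximal ideal of $\Lambda$. For large $e$, the obstruction for the small extension $\Lambda / (\mathfrak n I + \mathfrak n^e) \to \Lambda / (I + \mathfrak n^e)$ gives an injection $(I / \mathfrak n I)^* \to T^1$, cf. \cite[\S\,11]{H2}.
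\end{proof}

\begin{rems}
1) If $X$ is smooth then $T^i = H^i (D , \Nh)$ for $i = 0,1$. Indeed, the Cousin complex of $\Nh$ is the subcomplex $C^{\bullet , 0} [I_D]$, and $d$ is injective on $C^{i,0}$ for $i \ge 1$. By condition c) it identifies the cocycles in $C^{2,0} [I_D]$ with $Z$.\\
2) For a constant family $X_A = X \times \spec A$, a Mumford deformation of $D$ has equations $t_{\eta}^{m_{\eta}} (1 + \xi)$, where $\xi$ has coefficients in $\mm$ and poles bounded by $D$. By Theorem \ref{t2.1} it is K-flat if and only if $\partial d \log (1 + \xi) = 0$. In particular the quadratic obstruction of $\xi \in T^0$ is the class of $- \frac12 \partial d (\xi^2)$.\\
3) The space $T^1$ depends on the projective embedding through $\ea$. We do not claim that it is the smallest obstruction space.
\end{rems}

\section{Curves on surfaces} \label{sec:4}

In this section $n = 2$ and $X$ is reduced. By Koll\'ar's Bertini theorem \cite[Theorem 7]{K1}, surfaces are the essential case for K-flatness. The fundamental class of $X$ gives a map $\Omega^2_X \to \omega_X$, which we omit from the notation. Let $\omega_X (-D) = {\mathcal H}om (\Oh_X (D) , \omega_X)$. It consists of the sections of $\omega_X$ which vanish to order $m_{\eta}$ at each $\eta$. For a closed point $x \in D$ consider the complex of completed stalks
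\[
\hat \Oh_x \xrightarrow{\; d \;} \hat \Omega^1_x / \ea \hat \Omega^1_x \xrightarrow{\; d \;} \hat \omega_x / \hat \omega_x (-D) \; .
\]
Let $U_x$ be its cohomology in the middle and let $V_x = \hat \omega_x / (\hat \omega_x (-D) + d \hat \Omega^1_x)$ be its cohomology on the right. A star denotes the continuous dual. For $\xi \in E$ and $\beta \in \hat \omega_x$ we write $\langle \xi , \beta \rangle_x \in k$ for the Grothendieck residue of $\partial_x (\xi \beta) \in H^2_x (\omega_X)$.

\begin{theorem} \label{t4.1}
An element $\xi \in E$ is a tangent vector of $\KDiv$ if and only if $\langle \xi , d \alpha \rangle_x = 0$ for all closed points $x \in D$ and all $\alpha \in \hat \Omega^1_x$. There is an exact sequence of finite dimensional vector spaces
\[
0 \to H^0 (D , \Nh) \to T^0 \to \bigoplus_x V^*_x \to H^1 (D , \Nh) \to T^1 \to \bigoplus_x U^*_x \to 0 \; ,
\]
where $x$ runs over the points of $D$ at which $X$ is singular.
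\end{theorem}

\begin{proof}
By local duality, $C^{2,j}_x$ is the continuous dual of $\hat \Omega^{2-j}_x$. Residues of exact forms vanish, so $d$ corresponds to the transpose of $d$ up to sign. Thus $\partial_x d \xi$ is the functional $\alpha \mapsto \pm \langle \xi , d \alpha \rangle_x$, which proves the first assertion. Moreover $Z = \bigoplus_x Z_x$, and at a singular point of $X$ we have $Z_x = (\hat \Omega^1_x / (\ea \hat \Omega^1_x + d \hat \Oh_x))^*$.

The sheaves $\Oh_X$ and $\Oh_X (D)$ have depth two at closed points. Hence $\Nh$ has no embedded points, and
\[
H^1_x (\Nh) = \Ker (H^2_x (\Oh_X) \to H^2_x (\Oh_X (D))) = (\hat \omega_x / \hat \omega_x (-D))^* \; .
\]
The map $\partial d$ is, up to sign, the composition
\[
E \longrightarrow \bigoplus_{x \in D} H^1_x (\Nh) \longrightarrow \bigoplus_{x \in D} Z_x \; .
\]
The first arrow is the Cousin complex of $\Nh$. Its kernel and cokernel are $H^0 (D , \Nh)$ and $H^1 (D , \Nh)$. The second arrow is the transpose of $d$. At a singular point of $X$ its kernel is $V^*_x$ and its cokernel is $U^*_x$, since duality is exact on linearly compact spaces. At a smooth point it is surjective by condition c) and injective by the formal Poincar\'e lemma. The asserted sequence is the kernel-cokernel sequence of the composition. Finiteness follows from Theorem \ref{t3.5}.
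\end{proof}

\begin{rem}
Let $x$ be an isolated hypersurface singularity $g = 0$ in $\A^3$. Then $\hat \omega_x / d \hat \Omega^1_x = H'' / g H''$, where $H'' = \hat \Omega^3_{\A^3} / dg \wedge d \hat \Omega^1_{\A^3}$ is the Brieskorn lattice. By \cite{Br} and \cite{Se} this module is free over $k [[g]]$ of rank the Milnor number $\mu$. Hence $\dim V_x \le \mu$. For a node we get $V_x = k$ for every divisor through $x$.
\end{rem}

\begin{example} \label{t4.2}
Let ${\mathcal X}$ be the family of quadrics $xy = z^2 - e w^2$ in $\PP^3$ over $S = \spec k[e]$. Let $D$ be the pair of lines $z = 0$ on the cone $e = 0$. Then the complete local ring of $\KDiv ({\mathcal X} / S)$ at $D$ is
\[
k [[ e , a , b , q_1 , q_2 ]] / \big( q_1^2 - q_2^2 \, , \, (q_1 - q_2) (q_1^2 - e) \big) \; .
\]
\end{example}

\begin{proof}
Set $w = 1$. A Mumford deformation of $D$ over $A$ has two branches $z = \zeta_1 (x)$ and $z = \zeta_2 (y)$, where $\zeta_i$ is a rational function with coefficients in $\mm$. It is Cartier away from the vertex if and only if $\zeta_1 \in x \, \mm [x^{-1}]$ and $\zeta_2 \in y \, \mm [y^{-1}]$. Consider the automorphisms $(x,y,z) \mapsto (x , y + 2az + a^2 x , z + ax)$ of ${\mathcal X}$, and those with $x$ and $y$ interchanged and parameter $b$. Applying them in turn, there is a unique choice of $a , b \in \mm$ which removes the linear terms of $\zeta_1$ and $\zeta_2$. So we may assume $\zeta_1 \in \mm [x^{-1}]$ and $\zeta_2 \in \mm [y^{-1}]$.

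We apply Corollary \ref{t2.2} at the vertex. On the first branch the residue of $z x^{i-1} dx$ is the coefficient of $x^{-i}$ in $\zeta_1$. On the second branch it is zero, because there $x = (\zeta_2^2 - e) / y$ lies in $y^{-1} A [y^{-1}]$. Hence $\zeta_1 = q_1$ is constant, and so is $\zeta_2 = q_2$. Now both branches are invariant under $(x,y) \mapsto (\lambda x , \lambda^{-1} y)$, and only invariant monomial forms can have a residue. Since $dz = 0$ and $x \, dy = - y \, dx$ on the branches, it suffices to test the forms $z^j y \, dx$. Their residues are $q_1^j (q_1^2 - e) - q_2^j (q_2^2 - e)$ for $j \ge 0$. These generate the stated ideal.
\end{proof}

In this example $h^0 (\Nh) = 3$ and $h^1 (\Nh) = 0$. The fourth tangent direction comes from $V_x = k$, and the two equations come from $U_x$. The component $q_1 = q_2$ parametrizes plane sections. The component $q_1 = - q_2$, $e = q_1^2$ parametrizes pairs of lines from one ruling. The fibre over $e = 0$ is not reduced.

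In characteristic $p$ a Witt vector is no longer determined by its ghost components. Correspondingly, exact forms have to be replaced by logarithmic ones.

\begin{prop} \label{t4.3}
Let $k$ have arbitrary characteristic. Then $\xi \in E$ is a tangent vector of $\KDiv$ if and only if
\[
\Big\langle \xi , \frac{dg}{g} \wedge \frac{dh}{h} \Big\rangle_x = 0 \quad \text{for all closed points $x \in D$ and all} \; g , h \in \Oh^{\times}_{X,x} \; .
\]
\end{prop}

\begin{proof}
The functional $\langle \xi , \; \rangle_x$ is continuous. Take $g = 1 - \lambda a$ and $h = 1 - \lambda' b$ with $a , b \in \mm_x$ and expand in $\lambda , \lambda' \in k$. The stated condition is then seen to be equivalent to
\begin{equation} \label{eq:7}
\langle \xi , a^i b^j \, da \wedge db \rangle_x = 0 \quad \text{for all} \; x \; , \; a , b \in \mm_x \; \text{and} \; i , j \ge 0 \; .
\end{equation}
Let $\pi_{\varepsilon}$ be a finite morphism from $X \times \spec k [\varepsilon]$ to $\PP^2_{k [\varepsilon]}$, with reduction $\pi$. It is flat because $X$ is Cohen--Macaulay. So at generic points the push-forward of a divisor is given by the norm of its equation. The norm of $f \cdot (1 + \varepsilon \xi)$ is $\mathrm{N} (f) (1 + \varepsilon \, \tr_{\pi} \xi)$. Here $\mathrm{N} (f)$ defines the push-forward of the constant family, which is Cartier. Hence $\pi_{\varepsilon *} D_{\xi}$ is Cartier if and only if $\partial_z \tr_{\pi} \xi = 0$ in $H^2_z (\Oh_{\PP^2})$ for all closed points $z$. By \eqref{eq:2} applied to $X$, the transpose of $\tr_{\pi}$ under local duality is the pull-back of $2$-forms up to sign. So the condition reads
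\begin{equation} \label{eq:8}
\sum_{\pi (x) = z} \langle \xi , \pi^* \beta \rangle_x = 0 \quad \text{for all $z$ and all} \; \beta \in \hat \omega_{\PP^2 , z} \; .
\end{equation}
Clearly \eqref{eq:7} implies \eqref{eq:8}. Conversely let $x , a , b$ be given. Choose a general form $s_0$ of large degree. Then choose $s_1 , s_2$ of the same degree, general among those for which $s_1 / s_0$ and $s_2 / s_0$ agree with $a$ and $b$ to high order at $x$. They have no common zero on $D \setminus \{ x \}$ and none on $X \cap \{ s_0 = 0 \}$. Thus $\pi = (s_0 : s_1 : s_2)$ is finite, and $x$ is the only point of $D$ above $\pi (x)$. Now \eqref{eq:8} implies \eqref{eq:7}.
\end{proof}

\section{Torsion and universal deformations} \label{sec:5}

Let $Y$ be a reduced projective $k$-scheme of pure dimension $n-1$. A K-flat deformation of $Y$ is a K-flat family $Y_A$ in some projective space, together with an identification of $Y$ with its base change to $k$. The torsion of the central fibre is the kernel of $\Oh_{Y_A} \otimes k \to \Oh_Y$. Let $\Oh^{\sharp}$ be the sheaf of rational functions $f$ on $Y$ with $f \, \Omega^{n-1}_Y \subset \omega_Y$. It contains $\Oh_Y$.

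\begin{lemma} \label{t5.1}
For $y \in Y$ there is a decomposition of $A$-modules $\Oh_{Y_A , y} = F \oplus Q$ with the following properties. The module $F$ is free, $Q / \mm Q$ is the torsion of the central fibre at $y$, and $Q$ embeds into $A \otimes (\Oh^{\sharp}_y / \Oh_{Y,y})$.
\end{lemma}

\begin{proof}
Let $M$ be the total ring of fractions of $\Oh_{Y_A , y}$. It is a free $A$-module, and $\bar M$ is the total ring of fractions of $\Oh_{Y,y}$. Choose a $k$-basis of $\Oh_{Y,y}$ and extend it first to $\Oh^{\sharp}_y$ and then to $\bar M$. Lift it to an $A$-basis of $M$, choosing the lifts of the first part in $\Oh_{Y_A , y}$. This gives $M = F \oplus F' \oplus F''$ with $F \subset \Oh_{Y_A , y}$ and $F' \cong A \otimes (\Oh^{\sharp}_y / \Oh_{Y,y})$. Let $Q = \Oh_{Y_A , y} \cap (F' \oplus F'')$. Then $\Oh_{Y_A , y} = F \oplus Q$ and $Q \subset \mm M$. Hence $Q / \mm Q$ is the torsion.

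An element $g \in Q$ which is killed by $\mm$ has the form $\sum a_i f_i$, where the $a_i$ are a basis of the socle of $A$ and $f_i \in \bar M$. By Theorem \ref{t2.1} we have near $y$
\[
0 = \partial (g [Y_A]) = \sum a_i \, \partial (f_i [Y]) \; .
\]
So $\partial (f_i [Y]) = 0$ near $y$, which means $f_i \in \Oh^{\sharp}_y$. Thus $g \in F'$. Every non-zero submodule of $Q$ contains a non-zero element killed by $\mm$. Therefore the projection $Q \to F'$ is injective.
\end{proof}

For a point $x$ on a reduced curve $Y$ let $\nu_x$ be the length of the cokernel of $\Omega^1_{Y,x} \to \omega_{Y,x}$. Applying $\Hom ( \; , \omega_{Y,x})$ we see that $\nu_x$ is also the length of $\Oh^{\sharp}_x / \Oh_{Y,x}$. It is positive if $x$ is singular, since $\Oh^{\sharp}$ contains the normalization. For a plane curve $g = 0$ the image of $\Omega^1$ is $(g_x , g_y) \omega$, and $\nu_x$ is the Tjurina number. Let $\Dil (A)$ be the Dilworth number of $A$, the largest number of generators needed for an ideal.

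\begin{theorem} \label{t5.2}
Let $Y$ be a reduced projective curve and $x \in Y$.\\
1) For every K-flat deformation over $A$, the torsion of the central fibre at $x$ has length at most $\nu_x \cdot \Dil (A)$.\\
2) Let $\eb \subset A$ be an ideal with $\eb^2 = 0$ and $\dim \eb / \mm \eb = s$. Then there is a K-flat deformation over $A$, flat away from $x$, whose torsion at $x$ has length $\nu_x \cdot s$.\\
In particular $\nu_x$ is the best bound over $k [t] / (t^m)$ for every $m \ge 2$. If $x$ is singular, no bound is valid for all $A$.
\end{theorem}

\begin{proof}
1) By Lemma \ref{t5.1} the length is the number of generators of a submodule $Q$ of $A^{\nu_x}$. Such a module has a filtration with $\nu_x$ steps whose quotients are ideals of $A$.\\
2) Take the structure sheaf of $Y \times \spec A$ and replace its stalk at $x$ by
\[
A \otimes \Oh_{Y,x} + \eb \otimes \Oh^{\sharp}_x \; .
\]
Since $\eb^2 = 0$, this defines a finite algebra and hence a projective family. Its torsion is $(\eb / \mm \eb) \otimes (\Oh^{\sharp}_x / \Oh_{Y,x})$. For $g \in \Oh^{\sharp}_x$ and $h \in \Oh_{Y,x}$ the form $g \, dh$ lies in $\omega_{Y,x}$. Hence $\Res_x (g \, dh) = 0$ and also $\Res_x (h \, dg) = 0$. Using $\eb^2 = 0$ again, the family is K-flat by Corollary \ref{t2.2}.

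For the last assertions take $\eb = (t^{m-1})$ in $k [t] / (t^m)$, resp. $\eb = V$ in $A = k \oplus V$, where $V$ is a vector space of large dimension with $V^2 = 0$.
\end{proof}

\begin{theorem} \label{t5.3}
Let $Y$ be a reduced projective scheme of pure positive dimension.\\
1) If $Y$ is normal, every K-flat deformation of $Y$ is flat.\\
2) If $Y$ is not normal, there is no formal K-flat deformation over a complete Noetherian local $k$-algebra which induces all K-flat deformations over the rings $k \oplus V$. In particular $Y$ has neither a universal nor a versal K-flat deformation.
\end{theorem}

\begin{proof}
1) The map $\Omega^{n-1}_Y \to \omega_Y$ is an isomorphism on the smooth locus. So the sections of $\Oh^{\sharp}$ are regular in codimension one, and $\Oh^{\sharp} = \Oh_Y$. Hence $Q = 0$ in Lemma \ref{t5.1}.\\
2) Let $\tilde Y$ be the normalization. For $A = k \oplus V$ let $Y_V$ be the projective $A$-scheme with structure sheaf $\Oh_Y \oplus V \otimes \Oh_{\tilde Y}$. There is a finite morphism $\tilde Y \times \spec A \to Y_V$ which is an isomorphism at the generic points. So the two families have the same push-forwards to $\PP^n_A$, and $Y_V$ is K-flat. Its central fibre has the structure sheaf $\Oh_Y \oplus V \otimes (\Oh_{\tilde Y} / \Oh_Y)$. At a non-normal closed point its embedding dimension is therefore at least $\dim V$.

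Suppose that all $Y_V$ were induced from a formal deformation over $(\Lambda , \mathfrak n)$. A local homomorphism $\Lambda \to k \oplus V$ factors over $\Lambda / \mathfrak n^2$. Hence all $Y_V$ would be base changes of one family $Y_1$ over $\Lambda / \mathfrak n^2$. Then each $Y_V \otimes k$ would be a closed subscheme of $Y_1 \otimes k$, and the embedding dimensions would be bounded. This is a contradiction.
\end{proof}

\begin{rem}
The embedding dimension can grow in Theorem \ref{t5.3} because no ambient space is fixed. For divisors on a given family of varieties a universal deformation exists by Koll\'ar's theorem, and Corollary \ref{t3.6} describes its base.
\end{rem}

\end{document}
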